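\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\begin{document}

\title{Phase diagram of the Casimir forces on AdS bulk\\
and radion stability in the Randall--Sundrum braneworld}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sign of the vacuum interaction forces is determined for a massive scalar field with general curvature coupling between two Robin plates in $(D+1)$-dimensional AdS spacetime. At every separation, the Robin coefficients for which the force on a given plate is repulsive form exactly two regions, each bounded by a single curve. We find the necessary and sufficient condition for repulsion at small distances combined with attraction at large distances, and show that the equilibrium is then unique. The condition involves a critical Robin coefficient, which differs from the conformal weight of the field by less than one. The number of sign changes is found for several further classes of boundary conditions. Below a sharp value of the coefficient on the ultraviolet plate, the curvature can produce a stable equilibrium at arbitrarily large separation. For the Randall--Sundrum model, the curvature of the radion potential is expressed through the square of the brane-to-brane propagator. This gives a stability criterion that is valid for any hierarchy and is independent of the renormalization of the brane tensions.
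\end{abstract}

\section{Introduction}

Quantum fields in a slice of anti-de Sitter (AdS) spacetime exert Casimir forces on its boundaries. In the Randall--Sundrum model \cite{RS} these boundaries are branes, and their separation fixes the ratio of the electroweak and Planck scales. It is therefore important to know when the vacuum forces can hold the branes at a finite distance. The one-loop potential for this distance was evaluated in Refs.~\cite{GPT,GR,FT}. Garriga and Pomarol \cite{GP} showed that gauge fields, and scalars of special masses, can stabilize a large hierarchy through logarithmic terms in the potential.

The general problem for a scalar field with Robin conditions on two plates was treated by Saharian \cite{S03}, following work on the conformal case \cite{SS}. He obtained the Wightman function, the vacuum energy-momentum tensor and the interaction forces. From the asymptotics of the forces and from numerical examples, he found boundary conditions that give repulsion at small distances and attraction at large distances. Later work added the surface stresses \cite{S04}, internal spaces \cite{S05}, and fields of other spins (see the review \cite{S20}). Sign changes of the force are also known for Robin plates in flat spacetime \cite{RomS,AC,EGJK,SD}, where the curves of zero force have been plotted numerically \cite{EGJK}. To our knowledge, the sign of the force in AdS at finite separation has been established analytically only in special cases, where the integrand has a fixed sign. The asymptotics do not exclude additional equilibria or isolated regions of repulsion. Moreover, the stabilization argument of Ref.~\cite{S03} leaves out the self-action forces, which require renormalization.

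In the present paper these questions are studied without numerical input. We determine the structure of the phase diagram in the plane of the two Robin coefficients, for every separation and on the whole domain in which the vacuum is stable. We then follow the forces as functions of the separation. The stabilizing region of Ref.~\cite{S03} is identified exactly, and its equilibrium is shown to be unique. We also derive an exact criterion for the stability of the radion in which the self-action forces do not appear. The proofs rest on the concavity of logarithmic derivatives of the mode functions in the squared Euclidean momentum. They also use the elementary crossing argument behind total positivity of order two \cite{Karlin}.

The plan of the paper is the following. Section~\ref{sec:G} introduces the Green function and gives integral representations for the forces and their derivative. The phase diagram at a fixed separation is derived in Section~\ref{sec:phase}. Section~\ref{sec:L} deals with the dependence on the separation, and Section~\ref{sec:RS} with the Randall--Sundrum model. Section~\ref{sec:C} summarizes the results and lists the cases that remain open.

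\section{Green function and interaction energy}\label{sec:G}

We set the AdS radius to one and use the line element
\begin{equation}
ds^2=z^{-2}\eta_{\mu\nu}dx^\mu dx^\nu-dy^2,\qquad z=e^y .
\end{equation}
A scalar field of mass $m$ and curvature coupling $\zeta$ obeys $(\tilde A_j+\tilde B_j\partial_y)\varphi=0$ on the plates $y=j$, $j=a,b$. The separation is $L=b-a>0$. We assume throughout that
\begin{equation}
\nu=\sqrt{D^2/4-D(D+1)\zeta+m^2}>0 .
\end{equation}
For a mode $\varphi=z^{D/2}\psi(y)$ with Euclidean momentum $p$ along the plates one has
\begin{equation}\label{ode}
\psi''=V\psi,\quad V=\nu^2+p^2z^2,\qquad \psi'(a)=\alpha\psi(a),\quad \psi'(b)=-\beta\psi(b),
\end{equation}
where a prime denotes $\partial_y$ and
\begin{equation}
\alpha=-\tilde A_a/\tilde B_a-D/2,\qquad \beta=\tilde A_b/\tilde B_b+D/2 .
\end{equation}
The Dirichlet condition is the limit $\alpha\to\infty$ or $\beta\to\infty$.

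Tachyons are absent when the form
$\int_a^b(\psi'^2+V\psi^2)dy+\alpha\psi^2(a)+\beta\psi^2(b)$ is nonnegative at $p=0$. This holds at all separations if and only if
\begin{equation}\label{dom}
\alpha\ge-\nu,\qquad \beta\ge-\nu,\qquad \alpha+\beta\ge0 .
\end{equation}
The first two inequalities are the known conditions for single plates \cite{S20}. Necessity follows from the trial functions $e^{-\nu(y-a)}$ and $e^{\nu(y-b)}$ for $L\to\infty$, and $\psi=1$ for $L\to0$. Sufficiency follows from the identity
\begin{equation}\label{square}
\int_a^b(\psi'^2+V\psi^2)dy=\int_a^b\left[(\psi'+\tau\psi)^2+(V-\tau^2)\psi^2\right]dy+\tau\psi^2(a)-\tau\psi^2(b)
\end{equation}
with $\tau=\min(\beta,\nu)$. Conditions (\ref{dom}) are assumed below.

Let $\psi_j$ be the solution that obeys the condition on the plate $j$, normalized by $\psi_j(j)=1$. The Green function of (\ref{ode}) is $\psi_a(y_<)\psi_b(y_>)/\Delta$, where
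\begin{equation}\label{Delta}
\Delta=\alpha\psi_b(a)-\psi_b'(a)=\psi_a'(b)+\beta\psi_a(b).
\end{equation}
Thus $1/\Delta$ is the propagator from one plate to the other. We introduce the notation
\begin{gather}
n_a=-\frac{\psi_b'(a)}{\psi_b(a)},\quad n_b=\frac{\psi_a'(b)}{\psi_a(b)},\quad
g_a=\frac1{\alpha+n_a},\quad g_b=\frac1{\beta+n_b},\\
s_j=p^2z_j^2,\qquad Q_a=\nu^2+s_a-\alpha^2,\qquad Q_b=\nu^2+s_b-\beta^2 .
\end{gather}
Differentiating (\ref{Delta}) and using (\ref{ode}), one finds
\begin{equation}\label{der}
\begin{aligned}
\partial_\alpha\ln\Delta&=g_a, &\qquad -\partial_a\ln\Delta&=q_a\equiv\alpha+Q_ag_a,\\
\partial_\beta\ln\Delta&=g_b, &\qquad \partial_b\ln\Delta&=q_b\equiv\beta+Q_bg_b .
\end{aligned}
\end{equation}
We also need the solutions $I(y)=I_\nu(pz)$ and $K(y)=K_\nu(pz)$, which satisfy $I'K-IK'=1$. Their logarithmic derivatives are denoted by $u=I'/I$ and $w=-K'/K$.

The function $n_a$ is the minimum of $\int_a^b(\psi'^2+V\psi^2)dy+\beta\psi^2(b)$ under the constraint $\psi(a)=1$. The same representation holds for $n_b$ and, on half-lines, for $u$ and $w$. A minimum of increasing affine functions is increasing and concave. Hence $n_a,n_b,u,w$ \emph{are strictly increasing concave functions of} $p^2$. From (\ref{square}) and its mirror image,
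\begin{equation}\label{low}
n_a\ge\min(\beta,\nu),\qquad n_b\ge\min(\alpha,\nu),\qquad u=w=\nu\ \ \text{at }p=0 .
\end{equation}
In particular, $g_a$, $g_b$ and $\Delta$ are positive for $p>0$.

Let $\beta>\nu$ and $F=\beta+n_b$. Concavity gives $F-s_b\,\partial F/\partial s_b\ge F|_{p=0}>0$, so that
\begin{equation}
\frac{\partial q_b}{\partial s_b}=\frac1{F^2}\left[F-s_b\frac{\partial F}{\partial s_b}+(\beta^2-\nu^2)\frac{\partial F}{\partial s_b}\right]>0 .
\end{equation}
The function $\hat q_b=\beta+Q_b/(\beta+u_b)$ increases for the same reason. At $p=0$ we have $\hat q_b=\nu$ and $q_b=\beta-(\beta^2-\nu^2)/F$. With (\ref{low}) this yields, for $p>0$ and $\beta>\nu$,
\begin{equation}\label{qpos}
q_b+\hat q_b>0,\qquad\text{and}\qquad q_b>0\ \ \text{if }\alpha\ge0 .
\end{equation}
The corresponding statements for the plate $a$ follow by interchanging $\alpha\leftrightarrow\beta$ and $u\leftrightarrow w$.

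Now define
\begin{equation}
\begin{aligned}
I_a&=(u_a-\alpha)I(a), &\quad K_a&=(\alpha+w_a)K(a), &\quad r_a&=I_a/K_a,\\
I_b&=(\beta+u_b)I(b), &\quad K_b&=(\beta-w_b)K(b), &\quad r_b&=K_b/I_b .
\end{aligned}
\end{equation}
Since $\psi_a=K_aI+I_aK$, one has $\Delta=K_aI_b(1+r_ar_b)$. The interaction energy per unit coordinate volume of the plates is \cite{GR,FT,GP,S04}
\begin{equation}
E=C_D\int_0^\infty dp\,p^{D-1}\ln(1+r_ar_b),\qquad C_D=\frac{1}{(4\pi)^{D/2}\Gamma(D/2)} .
\end{equation}
The Wronskian relation gives $\partial_ar_a=Q_a/K_a^2$ and $\partial_br_b=Q_b/I_b^2$. The interaction forces per unit proper surface, taken positive for repulsion, are therefore
\begin{align}
P_a&=z_a^D\partial_aE=-C_Dz_a^D\int_0^\infty dp\,p^{D-1}\,Q_a(w_b-\beta)\frac{K(b)}{K_a\Delta},\label{Pa}\\
P_b&=-z_b^D\partial_bE=-C_Dz_b^D\int_0^\infty dp\,p^{D-1}\,(u_a-\alpha)Q_b\frac{I(a)}{I_b\Delta}.\label{Pb}
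\end{align}
The mixed derivative of $\ln(1+r_ar_b)$ equals $\partial_ar_a\,\partial_br_b/(1+r_ar_b)^2$. In this combination the single-plate factors cancel, and we obtain
\begin{equation}\label{S}
S\equiv-z_a^D\partial_a\partial_bE=-C_Dz_a^D\int_0^\infty dp\,p^{D-1}\frac{Q_aQ_b}{\Delta^2} .
\end{equation}
The integrands decay exponentially at large $p$. Rescaling $p$ shows that $P_a$, $P_b$ and $S$ depend on the positions only through $L$, and that
\begin{equation}\label{dP}
\frac{dP_a}{dL}=-S,\qquad \frac{dP_b}{dL}=-e^{DL}S .
\end{equation}

The pressures $p^{(j)}_{\rm int}$ of Ref.~\cite{S03} are defined by the bulk stress alone. They are obtained from the expression for $P_j$ by the replacement
\begin{equation}\label{ej}
Q_j\to Q_j+e_j,\qquad e_j=D\left[2\zeta+(1-4\zeta)\tilde A_j/\tilde B_j\right].
\end{equation}
The difference is due to the surface stress \cite{S04}, and it vanishes on a Dirichlet plate. We work with the total forces $P_j$ and indicate the results for $p^{(j)}_{\rm int}$ separately.

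\section{Phase diagram at a fixed separation}\label{sec:phase}

Let $X$ stand for $P_a$, $P_b$ or $S$. In each of (\ref{Pa})--(\ref{S}), $-X$ is the integral of a positive weight times two factors. The first factor is $Q_a$ or $u_a-\alpha$. It is positive if $|\alpha|\le\nu$, and in that case we put $p_\alpha=0$. If $\alpha>\nu$, it changes from negative to positive at a single point $p_\alpha$, which grows from $0$ to $\infty$ with $\alpha$. The second factor, $Q_b$ or $w_b-\beta$, defines $p_\beta$ in the same way. If $p_\alpha=p_\beta$, the product of the two factors is nonnegative and $X<0$.

Consider the region $p_\alpha<p_\beta$, in which $\beta>\nu$. We write
\begin{equation}
X=-\int_0^\infty dp\,W(p)Y(p,\beta),\qquad Z=-\partial_\beta Y,\qquad \chi=Y/Z ,
\end{equation}
where $W$ is independent of $\beta$ and has the sign of $p-p_\alpha$. By (\ref{der}), the three cases are
\begin{equation}\label{tab}
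\begin{array}{c|ccc}
X&Y&Z&1/\chi\\ \hline
P_a&\dfrac{w_b-\beta}{\Delta}&\dfrac{(w_b+n_b)g_b}{\Delta}&g_b+\dfrac1{w_b-\beta}\rule{0pt}{4.5ex}\\[2.5ex]
P_b&\dfrac{Q_b}{(\beta+u_b)\Delta}&\dfrac{q_b+\hat q_b}{(\beta+u_b)\Delta}&\dfrac{q_b+\hat q_b}{Q_b}\\[2.5ex]
S&\dfrac{Q_b}{\Delta^2}&\dfrac{2q_b}{\Delta^2}&\dfrac{2q_b}{Q_b}
\end{array}
\end{equation}
For $X=S$ we assume for the moment that $\alpha\ge0$. Then $Z>0$ in all three cases, by (\ref{low}) and (\ref{qpos}). The monotonicity properties of Section~\ref{sec:G} show that $\chi$ is negative and strictly increasing for $p<p_\beta$. It is positive for $p>p_\beta$.

If $|\alpha|\le\nu$, then $W>0$ and $\partial_\beta X=\int WZ\,dp>0$. If $\alpha>\nu$, the functions $W$ and $\chi-\chi(p_\alpha)$ have the same sign. Hence
\begin{equation}\label{key}
0<\int_0^\infty dp\,WZ\,[\chi-\chi(p_\alpha)]=-X-\chi(p_\alpha)\,\partial_\beta X .
\end{equation}
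Since $\chi(p_\alpha)<0$, in both cases
\begin{equation}\label{cross}
X=0,\ \ p_\alpha<p_\beta\quad\Longrightarrow\quad\partial_\beta X>0 .
\end{equation}

For $X=S$ this conclusion extends to negative $\alpha\ge-D/2$. The operator $p\partial_p$ acts on $Q_a/\Delta^2$ as $\partial_a+\partial_b$. Integrating the total derivative $\partial_p(p^DQ_a/\Delta^2)$, we get
\begin{equation}
2\int_0^\infty dp\,p^{D-1}\frac{Q_aq_b}{\Delta^2}=\int_0^\infty dp\,p^{D-1}\frac{(D+2\alpha)Q_a+2s_a+2Q_a^2g_a}{\Delta^2}>0 .
\end{equation}
The left side is a positive multiple of $\partial_\beta S$.

Interchanging the roles of the plates in (\ref{tab}) and (\ref{key}), we find that $\partial_\alpha X>0$ at every zero with $p_\alpha>p_\beta$. For $X=S$ this step assumes $\beta\ge0$.

It remains to determine when a zero exists. For $\beta\to\infty$ the function $Y$ tends to $-1/\psi_a(b)$ or $-1/\psi_a^2(b)$. Hence $X(\alpha,\infty)$ is the integral of the first factor alone with a positive weight, and it is positive for $|\alpha|\le\nu$. For $\alpha>\nu$ it is strictly decreasing in $\alpha$, because its derivative is minus a positively weighted integral of the mirror image of $Z$. It is negative for $\alpha=\infty$. So $X(\alpha,\infty)$ has exactly one zero $\alpha_X>\nu$. Likewise, $X(\infty,\beta)$ has exactly one zero $\beta_X>\nu$.

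Now fix $\alpha$ and increase $\beta$, starting from the largest value with $p_\beta=p_\alpha$, where $X<0$. By (\ref{cross}), $X$ has at most one zero and stays positive after it. For $\alpha<\alpha_X$ the zero exists, and it depends continuously on $\alpha$ by the implicit function theorem. For $\alpha\ge\alpha_X$ there is no zero. Otherwise $X$ would be positive at a neighboring point with some $\alpha'>\alpha_X$, which would imply $X(\alpha',\infty)\ge0$. The region $p_\alpha>p_\beta$ is treated in the same way. We arrive at the following result.

\medskip
\noindent\emph{Let $L>0$ and $X=P_a$ or $P_b$. There are continuous functions $\beta_*(\alpha)>\nu$ on $[-\nu,\alpha_X)$ and $\alpha_*(\beta)>\nu$ on $[-\nu,\beta_X)$ with the following property. Among all finite coefficients obeying (\ref{dom}), $X>0$ precisely in the two disjoint regions}
\begin{equation}\label{regions}
\{\alpha<\alpha_X,\ \beta>\beta_*(\alpha)\}\qquad\text{\emph{and}}\qquad\{\beta<\beta_X,\ \alpha>\alpha_*(\beta)\},
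\end{equation}
\emph{and $X$ vanishes only on the curves $\beta=\beta_*(\alpha)$ and $\alpha=\alpha_*(\beta)$. The same holds for $X=S$ in the part of the domain with $\alpha\ge-D/2$ and $\beta\ge0$.}
\medskip

The curves and the numbers $\alpha_X,\beta_X$ depend on $X$ and on $L$. The extent of each region is fixed by a problem with one Dirichlet plate.

The first row of (\ref{tab}) also applies to $p^{(a)}_{\rm int}$, with $p_\alpha$ defined by the factor $Q_a+e_a$. In that row $Z>0$, and $\chi$ increases on the whole axis, for every allowed $\beta$. If $Q_a+e_a$ does not change sign, the pressure increases with $\beta$. Otherwise (\ref{key}) shows that, at a zero, $\partial_\beta p^{(a)}_{\rm int}$ has the sign of $\beta-w_b(p_\alpha)$. Thus, for any $\zeta$, $\alpha$ and $L$, the values of $\beta$ with $p^{(a)}_{\rm int}<0$ form a single interval. The same is true for $p^{(b)}_{\rm int}$ as a function of $\alpha$.

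\section{Dependence on the separation}\label{sec:L}

\subsection{Small and large distances}

In this subsection we set $z_b=1$. For $L\to0$ at fixed $p$ one has $\Delta\to\alpha+\beta$. If this sum is finite and positive, the integrands of $-X$ tend to functions that are positive and nonintegrable at large $p$. They can be negative only on a bounded range of $p$, where they remain bounded. By Fatou's lemma, $X\to-\infty$. If $\alpha+\beta=0$, then $|\alpha|,|\beta|\le\nu$ and $X<0$ for all $L$. With exactly one Dirichlet plate the overall sign is reversed, and $X\to+\infty$. These signs agree with those found in Ref.~\cite{S03}.

For large distances we introduce
\begin{equation}\label{M}
M_d(\beta)=\int_0^\infty dp\,p^{d+2\nu-1}r_b=-\frac1{d+2\nu}\int_0^\infty dp\,p^{d+2\nu-1}\frac{Q_b}{I_b^2},\qquad d>0 .
\end{equation}
The second form follows on integrating by parts. Integrals of this type appear in Refs.~\cite{GP,S03}. The factor $(\beta-w)/(\beta+u)$ in $r_b$ increases strictly with $\beta$, while $M_d(\nu)<0<M_d(\infty)$. Therefore $M_d$ has a unique zero $\beta_c(d)>\nu$. We write $\beta_c=\beta_c(D)$.

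This zero can be located explicitly. Let $\langle\cdot\rangle$ denote the average with the weight $p^{d+2\nu-1}K/[(\beta+u)I]$. At $\beta=\beta_c(d)$ one has $\langle w\rangle=\beta$. Integration by parts gives $\langle w+u+u'/(\beta+u)\rangle=d+2\nu$, so that
\begin{equation}
2\beta_c(d)=d+2\nu+\left\langle w-u-\frac{u'}{\beta+u}\right\rangle .
\end{equation}
Concavity in $p^2$ implies $0<u'\le2(u-\nu)$ and $0<w'\le2(w-\nu)$. The Riccati equations $u'=V-u^2$ and $w'=w^2-V$ give $w-u=(u'+w')/(u+w)$. Hence both $w-u$ and $u'/(\beta+u)$ lie in $(0,2)$, and
\begin{equation}\label{bc}
\left|\beta_c(d)-d/2-\nu\right|<1 .
\end{equation}
In particular, $\beta_c$ differs by less than one from the conformal weight $D/2+\nu$.

Let $\alpha,\beta>-\nu$, and put $x=pz_a$ and $\sigma=D+2\nu$. The standard asymptotics of the modified Bessel functions \cite{AS} give the bounds
\begin{equation}\label{bounds}
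|r_a|,\ \frac{|Q_a|}{K_a^2}\le{\rm const}\cdot x^{2\nu}e^{3x},\qquad |r_b|,\ \frac{|Q_b|}{I_b^2}\le{\rm const}\cdot p^{-2\nu}e^{-p}.
\end{equation}
Thus $r_ar_b=O(e^{-2\nu L})$ uniformly in $p$. For $x\to0$ and $\alpha\ne\nu$,
\begin{equation}
\frac{Q_a}{K_a^2}\sim2\nu r_a\sim t_\alpha x^{2\nu},\qquad t_\alpha=\frac{4^{1-\nu}}{\Gamma^2(\nu)}\,\frac{\nu-\alpha}{\nu+\alpha} .
\end{equation}
Dominated convergence then gives, for $\beta\ne\beta_c$ and $L\to\infty$,
\begin{equation}\label{large}
S\sim\sigma P_a\sim2\nu e^{-DL}P_b\sim\sigma C_D\,t_\alpha M_D(\beta)\,e^{-\sigma L}.
\end{equation}
All three quantities have the sign of $(\nu-\alpha)(\beta-\beta_c)$.

Two special values of $\alpha$ give other powers of $x$. For $\alpha=\nu$, the functions $r_a$ and $Q_a/K_a^2$ are positive and behave as $x^{2\nu+2}$. The sign at large $L$ is then that of $\beta-\beta_c(D+2)$. For $\alpha=-\nu$ and $\nu>1$ they equal $I_{\nu-1}/K_{\nu-1}$ and $K_{\nu-1}^{-2}$, and behave as $x^{2\nu-2}$. If $\beta>\nu$, the product $r_ar_b$ is positive at small $p$ and uniformly small elsewhere. Dominated convergence applies for $D\ge3$, and the sign is that of $\beta-\beta_c(D-2)$. In all these cases $P_a$ and $P_b$ tend to zero.

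\subsection{Uniqueness of the equilibrium}

We now examine the direction in which $S$ can cross zero. It is convenient to use
\begin{equation}
H=\int_0^\infty dp\,p^{D-1}\frac{Q_aQ_b}{\Delta^2},
\end{equation}
whose sign is opposite to that of $S$. We repeatedly use a simple fact. If $f$ changes sign once, from negative to positive at $p_0$, and $\int f\,dp=0$, then
\begin{equation}\label{tp}
\int fh\,dp=\int f\,[h-h(p_0)]\,dp>0
\end{equation}
for every strictly increasing function $h$.

\emph{One Dirichlet plate.} For $\alpha=\infty$, $S$ is a positive multiple of $\int p^{D-1}Q_b\,\psi_b^{-2}(a)\,dp$. The derivative $\partial_a\ln\psi_b^{-2}(a)=2n_a$ increases with $p$. By (\ref{tp}), $S$ decreases with $L$ at each of its zeros. For $\beta=\infty$ the same conclusion follows from $\partial_b\ln\psi_a^{-2}(b)=-2n_b$.

\emph{The case $|\beta|\le\nu$.} Here $Q_b>0$, and (\ref{der}) gives
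\begin{equation}\label{ineq}
(\partial_a-2\alpha)H=2\int_0^\infty dp\,p^{D-1}\frac{(s_a+Q_a^2g_a)Q_b}{\Delta^2}>0
\end{equation}
for every finite $\alpha$. Hence $S$ increases with $L$ at each zero.

\emph{The case $|\alpha|\le\nu<\beta$ with $\nu>1$.} Put $s=s_a$, $c=\nu^2-\alpha^2\ge0$, $F=\alpha+n_a$ and $N=\partial F/\partial s$. Then $Q_a=s+c>0$, and
\begin{equation}
h\equiv\frac12\,\partial_a\ln\frac{Q_a}{\Delta^2}=\frac{s}{s+c}+\alpha+\frac{s+c}{F} .
\end{equation}
By concavity $F\ge F_0+sN$, where $F_0=F|_{s=0}>\alpha+\nu$. Therefore
\begin{equation}\label{hs}
F^2\frac{\partial h}{\partial s}=\frac{cF^2}{(s+c)^2}+F-(s+c)N\ge\frac{cF^2}{(s+c)^2}+F_0-cN .
\end{equation}
The right side is positive if $cN\le F_0$, and in particular for $\alpha=\pm\nu$. If $cN>F_0$, then $F\ge F_0(s+c)/c$, and the right side is at least $F_0^2/c+F_0-cN$.

To bound $N$, apply (\ref{low}) to the interval $[y,b]$. This gives $-\psi_b'/\psi_b\ge\nu$ at every point, and the variational representation of $n_a$ yields
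\begin{equation}
N=\int_a^be^{2(y-a)}\frac{\psi_b^2(y)}{\psi_b^2(a)}\,dy<\frac1{2(\nu-1)} .
\end{equation}
Consequently,
\begin{equation}
\frac{F_0^2}{c}+F_0-cN>(\alpha+\nu)\left[\frac1{\nu-\alpha}+1-\frac{\nu-\alpha}{2(\nu-1)}\right].
\end{equation}
The bracket is nonnegative when $\alpha_1\le\alpha<\nu$, where
\begin{equation}\label{a1}
\alpha_1=1-\sqrt{\nu^2-1}.
\end{equation}
Thus $h$ increases with $p$ for $\alpha_1\le\alpha\le\nu$ and for $\alpha=-\nu$. By (\ref{tp}), $\partial_aH>0$ whenever $H=0$, so $S$ increases with $L$ at each zero.

\emph{The case $|\alpha|<\nu$ and $\beta\ge\nu+D+3$.} Here $\nu>0$ is arbitrary. Put $s=s_b$ and $s_\beta=\beta^2-\nu^2$, and let $\langle\cdot\rangle$ now denote the average with the weight $s^{D/2-1}Q_a/\Delta^2$. At a zero of $H$ we have $\langle s\rangle=s_\beta$. By (\ref{der}), $\partial_bH$ is then a positive multiple of $s_\beta-\langle Q_b^2g_b\rangle$.

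Using $I$ as a trial function for $n_b$, we get $n_b\le u_b<v\equiv\sqrt{\nu^2+s}$. It follows that
\begin{equation}
\langle Q_b^2g_b\rangle\ge\langle Q_b(v-\beta)\rangle={\rm Cov}(s,v).
\end{equation}
The function $\Delta$ is entire of order $1/2$ in $s$ and has only negative zeros. Its Hadamard product shows that $Q_a/(s\Delta^2)$ is completely monotone. The weight is therefore a mixture of gamma distributions with the common shape parameter $\gamma=D/2+1$. For the component with mean $\mu$, integration by parts and Jensen's inequality give
\begin{equation}
{\rm Cov}_\mu(s,v)=\frac{\mu}{2\gamma}\left\langle\frac sv\right\rangle_{\!\mu}\ge\frac{\mu^2}{2\gamma\sqrt{\nu^2+\mu(1+1/\gamma)}} .
\end{equation}
The last expression is convex in $\mu$, and the mean value of $\mu$ is $s_\beta$. The covariance between the components is nonnegative, since $\langle v\rangle_\mu$ increases with $\mu$. Hence
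\begin{equation}
{\rm Cov}(s,v)\ge\frac{s_\beta^2}{2\beta\sqrt{\gamma(\gamma+1)}}>\frac{s_\beta^2}{(D+3)\beta}>s_\beta .
\end{equation}
So $\partial_bH<0$ at each zero, and again $S$ increases with $L$ there.

\medskip
In each of these cases $S$ has at most one zero, and the limits of the preceding subsection decide whether the zero exists. At a threshold value of $\beta$ it does not. If it did, $S$ would change sign at a finite $L$ also for slightly smaller $\beta$, which contradicts the asymptotics.

The forces follow from (\ref{dP}) and $P_j(\infty)=0$. If $S$ has one sign, so does $P_j$. If $S$ changes sign at $L_S$, then $P_j$ has the final sign of $S$ for $L\ge L_S$ and is strictly monotone for $L<L_S$. Its sign at small distances then shows that it has exactly one zero, which lies below $L_S$. When $p_\alpha=p_\beta=0$, or when one plate is Dirichlet and the other coefficient does not exceed $\nu$, the sign is read off from the integrands. Collecting these statements, we obtain:

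\medskip
\noindent\emph{As $L$ increases from $0$ to $\infty$, each of $P_a$, $P_b$ and $S$ has exactly the sequence of signs shown below. Coefficients are finite unless stated otherwise.}
\begin{equation}\label{list}
\begin{array}{c|l|l}
&\text{boundary conditions}&\text{signs}\\ \hline
1&|\alpha|\le\nu,\ |\beta|\le\nu&(-)\\
2&\alpha=\infty&(+)\text{ if }\beta\le\beta_c,\quad(+,-)\text{ if }\beta>\beta_c\\
3&\beta=\infty&(+)\text{ if }\alpha\le\nu,\quad\ (+,-)\text{ if }\alpha>\nu\\
4&\alpha>\nu,\ -\nu<\beta\le\nu&(-,+)\\
5&\nu>1,\ \alpha_1\le\alpha<\nu&(-)\text{ if }\beta\le\beta_c,\quad(-,+)\text{ if }\beta>\beta_c\\
6&|\alpha|<\nu,\ \beta\ge\nu+D+3&(-,+)
\end{array}
\end{equation}
\emph{Line 5 also holds for $\alpha=\nu$ with the threshold $\beta_c(D+2)$. For $D\ge3$ it holds for $\alpha=-\nu$ with the threshold $\beta_c(D-2)$.}
\medskip

Repulsion at small distances requires exactly one Dirichlet plate. Lines 2 and 3 therefore settle the problem raised in Ref.~\cite{S03}. \emph{The forces are repulsive at small distances and attractive at large distances if and only if $\alpha=\infty$ and $\beta_c<\beta<\infty$, or $\beta=\infty$ and $\nu<\alpha<\infty$. Each force then vanishes at exactly one separation.} The same lines show how the regions (\ref{regions}) move. As $L$ grows, $\alpha_X$ decreases strictly from $\infty$ to $\nu$, and $\beta_X$ decreases strictly from $\infty$ to $\beta_c$.

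Uniqueness also holds for the bulk pressure $p^{(j)}_{\rm int}$ on the Robin plate, with a coefficient larger than $-\nu$. For $\alpha=\infty$, the weight multiplying $Q_b+e_b$ has the logarithmic $a$-derivative $u_a+n_a$. For $\beta=\infty$, the weight multiplying $Q_a+e_a$ has the logarithmic $b$-derivative $-(w_b+n_b)$. Thus (\ref{tp}) applies again. From (\ref{bounds}), the necessary and sufficient conditions for the zero to exist are, respectively,
\begin{equation}
\sigma M_D(\beta)>e_b\int_0^\infty dp\,\frac{p^{\sigma-1}}{I_b^2}\quad(z_b=1),\qquad\qquad \alpha^2>\nu^2+e_a .
\end{equation}

As a check, consider the Robin examples plotted in Ref.~\cite{S03}, which have $D=3$, $\nu=3/2$ and $\beta=13/2$. By (\ref{bc}), this $\beta$ exceeds both $\beta_c(3)$ and $\beta_c(1)$. We obtain $(+,-)$ for $\alpha=\infty$ and $(-,+)$ for the Neumann value $\alpha=-3/2$, as found there.

\subsection{An equilibrium induced by the curvature}

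The value (\ref{a1}) cannot be improved. For $\nu>1$ and $|\alpha|<\nu$, the expansion of $K_\nu$ gives
\begin{equation}
\frac{Q_a}{K_a^2}=t_\alpha x^{2\nu}\left[1+\xi x^2+o(x^2)\right],\qquad \xi=\frac{\nu^2-1-(\alpha-1)^2}{2(\nu-1)(\nu^2-\alpha^2)} .
\end{equation}
The difference from the leading term is bounded by ${\rm const}\cdot x^{2\nu+2}e^{3x}$. At $\beta=\beta_c$ the leading term integrates to zero, by (\ref{M}). The correction from $r_ar_b$ has relative order $e^{-2\nu L}=o(e^{-2L})$. Using $p^2=Q_b+\beta^2-\nu^2$ and (\ref{M}) once more, we find
\begin{equation}
S=-C_D\,t_\alpha\,e^{-(\sigma+2)L}\left[\xi\int_0^\infty dp\,p^{\sigma-1}\frac{Q_b^2}{I_b^2}+o(1)\right].
\end{equation}
For $-\nu<\alpha<\alpha_1$ one has $\xi<0$. Then $S$ is positive for all large $L$, and by (\ref{dP}) so are $P_a$ and $P_b$.

Choose any such separation $L_0$ and lower $\beta$ slightly. The three quantities remain positive at $L_0$, but they are now negative both for $L\to0$ and for $L\to\infty$. \emph{Hence, for $\nu>1$ and $-\nu<\alpha<\alpha_1$, there are values $\beta<\beta_c$ for which the forces change sign at least twice. One of the changes is from repulsion to attraction, and it can be placed beyond any prescribed distance.}

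This behavior requires the curvature. For a field of mass $\nu$ in flat spacetime, $V$ does not depend on $y$. The mirror image of (\ref{ineq}) then holds for $|\alpha|\le\nu$, and it allows at most one sign change.

\section{Application to the Randall--Sundrum braneworld}\label{sec:RS}

On the orbifold $S^1/Z_2$, a field that is odd under the reflection obeys Dirichlet conditions. For an even field with brane mass terms $c_1\delta(y-a)$ and $c_2\delta(y-b)$, the boundary conditions \cite{S03} correspond to
\begin{equation}
\alpha=\frac{c_1}{2}-\frac D2(1-4\zeta),\qquad \beta=\frac{c_2}{2}+\frac D2(1-4\zeta).
\end{equation}
The self-energies of the branes, including their divergent parts, scale as $z_j^{-D}$ and renormalize the tensions. If the backreaction on the bulk metric is neglected, the one-loop potential is \cite{GPT,GP}
\begin{equation}
U(L)=\lambda_a+\lambda_be^{-DL}+f(L),\qquad f=z_a^DE .
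\end{equation}
The renormalized constants $\lambda_j$ are free parameters. A static solution with flat branes requires $U=dU/dL=0$. At such a point the transformation to the Einstein frame multiplies $d^2U/dL^2$ by a positive factor. The squared radion mass therefore has the sign of this derivative.

From the definitions (\ref{Pa})--(\ref{S}),
\begin{equation}
P_a=-Df-\frac{df}{dL},\qquad P_b=-e^{DL}\frac{df}{dL},\qquad S=\frac{d^2f}{dL^2}+D\frac{df}{dL} .
\end{equation}
Any separation is thus a static solution for exactly one pair of tensions, and at that solution
\begin{equation}\label{rad}
\lambda_a=\frac{P_a}{D},\qquad\lambda_b=-\frac{P_b}{D},\qquad
\frac{d^2U}{dL^2}=S=-C_Dz_a^D\int_0^\infty dp\,p^{D-1}\frac{Q_aQ_b}{\Delta^2}.
\end{equation}
\emph{The scalar field can stabilize the radion at the separation $L$ if and only if $S(L)>0$.} The renormalized tensions have dropped out of this criterion. Stability is governed by $S$ and not by the sign of the interaction forces, which can be balanced by the tensions.

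The preceding sections can now be read as statements about the radion. For a prescribed hierarchy $e^L$, and for $\alpha\ge-D/2$ and $\beta\ge0$, the stabilizing brane masses fill the two regions (\ref{regions}) with $X=S$. This range includes all minimally coupled fields with nonnegative brane masses that obey (\ref{dom}). For $\alpha,\beta>-\nu$, and away from the lines $\alpha=\nu$ and $\beta=\beta_c$, arbitrarily large hierarchies can be stabilized if and only if
\begin{equation}
(\nu-\alpha)(\beta-\beta_c)>0 .
\end{equation}
In every case listed in (\ref{list}), the stable separations form an interval or the empty set. On this interval $P_b$ is strictly decreasing, so a given tension $\lambda_b$ admits at most one stable flat vacuum.

Take, for example, a massless minimally coupled field with $D=4$. Then $\nu=2$, $\alpha=c_1/2-2$ and $\beta=c_2/2+2$. By (\ref{bc}), the critical infrared mass $c_*=2\beta_c-4$ lies between $2$ and $6$.
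\begin{itemize}
\item For $c_2=0$, stabilization is possible if and only if $c_1>8$.
\item For $6-2\sqrt3\le c_1<8$, it is possible if and only if $c_2>c_*$.
\item For $0<c_1<6-2\sqrt3$, values of $c_2$ slightly below $c_*$ also stabilize the radion, but only on a bounded set of separations.
\end{itemize}
In the first two cases, for finite brane masses, the stable separations are exactly those exceeding a minimal one.

\section{Conclusion}\label{sec:C}

We have determined where the Casimir forces between Robin plates on AdS bulk are attractive and where they are repulsive. At any separation, and for any dimension, any $\nu>0$ and any curvature coupling, repulsion occurs in exactly the two regions (\ref{regions}). The boundary conditions that give repulsion at small distances and attraction at large distances are those with one Dirichlet plate and with $\alpha>\nu$ or $\beta>\beta_c$ on the other. The equilibrium is then unique. The critical coefficient is the zero of (\ref{M}) and obeys the bound (\ref{bc}). Further cases with an exact count of equilibria are given in (\ref{list}). The value $\alpha_1=1-\sqrt{\nu^2-1}$ is sharp, and below it the curvature can generate an additional equilibrium at large separation. In the Randall--Sundrum model, formula (\ref{rad}) gives an exact one-loop stability criterion that does not depend on the self-action forces.

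Some questions are not answered here. The phase diagram for $S$, unlike those for the forces, was derived only for $\alpha\ge-D/2$ and $\beta\ge0$. Apart from some boundary lines, the exact number of zeros in $L$ remains open in two ranges. One consists of finite $\alpha,\beta>\nu$. The other is the part of the bounded rectangle $|\alpha|<\nu<\beta<\nu+D+3$ not covered by line 5 of (\ref{list}). In these ranges we have the phase diagram of the forces at each separation and, for $\beta\neq\beta_c$, the parity of the number of sign changes, but no upper bound on that number. The case $\nu=0$ and the gravitational backreaction have not been considered.

\end{document}
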